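\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\cmd}{cmd}
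\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\nCM}{nCM}

\title{On local rings of small type and a conjecture of Kawasaki}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a complete unmixed local ring of type $n$ which satisfies Serre's condition $(S_{n-2})$ is Cohen--Macaulay, as conjectured by Kawasaki. No assumption on the characteristic is needed. In particular, complete local domains of type three and complete normal local domains of type four are Cohen--Macaulay. Furthermore, we obtain restrictions on the rings in the borderline case, and we bound the codimension of the non-Cohen--Macaulay locus in terms of the type alone. Examples show that $(S_{n-2})$ cannot be weakened to $(S_{n-3})$ for any $n\geq 4$.
\end{abstract}

\maketitle

\section*{Introduction}

The type of a commutative noetherian local ring $(A,\mm,k)$ of dimension $d$ is the Bass number $r(A)=\dim_k\Ext^d_A(k,A)$. Bass \cite{bas63} characterized Gorenstein rings as the Cohen--Macaulay rings of type one, and Vasconcelos \cite{vas74} conjectured that the Cohen--Macaulay assumption is redundant here. This was proved by Foxby \cite{fox77} for rings containing a field and by Roberts \cite{rob83} in general. For type two, some assumption on the associated primes is needed. Costa, Huneke and Miller \cite{chm85} showed that complete local domains of type two are Cohen--Macaulay, and Marley \cite{mar91} extended their result to rings with unmixed completion.

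Marley also asked whether a complete local ring of type $n\geq 3$ is Cohen--Macaulay as soon as it satisfies Serre's condition $(S_{n-1})$. An affirmative answer was given by Kawasaki \cite{kaw94} for rings containing a field and by Aoyama \cite{aoy94} in general. Kawasaki conjectured that one can do better, namely, that \emph{a complete unmixed local ring of type $n$ which satisfies $(S_{n-2})$ is Cohen--Macaulay}, see \cite{kaw94,lee07}. The closest earlier work known to us is that of Lee \cite{lee07}, who treated the conjecture under the additional assumption $\dim(A)\leq\depth(A)+1$. Lee also showed that a quasi-unmixed ring is Cohen--Macaulay if $r(A_\pp)\leq\depth(A_\pp)+1$ for all primes $\pp$.

We prove the conjecture in full in Theorem~\ref{main} and Corollary~\ref{kawasaki}, without relying on these partial results. If $\dim(A)-\depth(A)\geq 2$, it is enough to combine the syzygy estimates of Evans--Griffith \cite{eg81} and Bruns \cite{bru92} with a length count at the minimal primes. These estimates are too weak for rings with a single non-zero lower local cohomology module. For such rings we apply local duality to the generalized Koszul complexes of a presentation of the Matlis dual of that module, and we compare their Euler characteristics. The resulting Theorem~\ref{defect-one} is sharper than the conjecture requires, since it bounds the difference of two consecutive Bass numbers. It shows, for instance, that a complete non-Cohen--Macaulay ring of type $n\geq 6$ satisfying $(S_{n-3})$ has exactly one non-zero lower local cohomology module, and that this module has a simple socle (Corollary~\ref{borderline}). We also prove in Theorem~\ref{codimension} that the Serre condition can be traded for a condition on localizations: a complete unmixed ring of type $n$ is Cohen--Macaulay if it is so in codimension $\lfloor n^2/4\rfloor+1$.

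Finally, we show in \S\ref{examples} that the conjectured bound is optimal for every $n\geq 4$, and that for $n\geq 5$ it is optimal even among normal domains. Altogether, for $s\geq 1$, a complete unmixed non-Cohen--Macaulay local ring of type $n$ satisfying $(S_s)$ exists if and only if $n\geq s+3$.

\section{Preliminaries}

\subsection{Basic notation}
All rings are commutative and noetherian. Unless specified otherwise, $(A,\mm,k)$ is a local ring of dimension $d$ and depth $t$. We write $\ell(M)$ for the length of an $A$-module $M$ and $M^\vee$ for its Matlis dual, and we put $M^*=\Hom_A(M,A)$. We shall use the following notions:
\begin{itemize}
\item The \emph{Bass numbers} of $A$ are $\mu^i(A)=\dim_k\Ext^i_A(k,A)$, and the \emph{type} of $A$ is $r(A)=\mu^d(A)$. Note that the index is the dimension and not the depth.
\item We put $\rho_j(A)=\sum_{i\leq j}(-1)^{j-i}\mu^i(A)$, so that
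\begin{equation}\label{type-sum}
r(A)=\rho_d(A)+\rho_{d-1}(A).
\end{equation}
\item The \emph{Cohen--Macaulay defect} of $A$ is $\cmd(A)=d-t$. The set of primes $\pp$ such that $A_\pp$ is not Cohen--Macaulay is denoted by $\nCM(A)$.
\item The ring $A$ is \emph{unmixed} if $\dim(A/\pp)=d$ for all $\pp\in\Ass(A)$.
\item The ring $A$ satisfies $(S_s)$ if $\depth(A_\pp)\geq\min\{s,\hgt(\pp)\}$ for all primes $\pp$. Equivalently, $\depth(A_\pp)\geq s$ for all $\pp\in\nCM(A)$. Unmixed rings satisfy $(S_1)$.
\end{itemize}

Complexes are indexed homologically, with $X[l]_j=X_{j-l}$. A \emph{free complex} is a complex of finitely generated free modules which vanishes in all sufficiently low degrees. It is \emph{minimal} if its differentials have entries in $\mm$. By Nakayama's lemma, an exact minimal free complex is zero. If the total homology of $X$ has finite length, we put $\chi(X)=\sum_j(-1)^j\ell(H_j(X))$.

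\subsection{Dualizing complexes}
Complete local rings have dualizing complexes, and so do their localizations. Suppose that $A$ has a dualizing complex $D$, normalized so that $\mathbf{R}\Hom_A(k,D)\cong k$. Let $F=F(A)$ be the minimal free resolution of $D$ and put $K^i(A)=H_i(F)$. Then $A$ is catenary, and the following facts are standard, see \cite[Chapter V]{har66} and \cite{rob80}:
\begin{itemize}
\item[$(D1)$] The rank of $F_i$ is $\mu^i(A)$. In particular, $F_i=0$ for $i<t$ and $F_t\neq 0$.
\item[$(D2)$] We have $K^i(A)^\vee\cong H^i_\mm(A)$. In particular, $K^i(A)$ is zero unless $t\leq i\leq d$, and it is non-zero for $i=t$ and $i=d$.
\item[$(D3)$] For any prime $\pp$, the complex $D_\pp[-\dim(A/\pp)]$ is a normalized dualizing complex over $A_\pp$.
\item[$(D4)$] If the total homology of a complex $X$ has finite length, then $H_j(\mathbf{R}\Hom_A(X,D))\cong H_{-j}(X)^\vee$ for all $j$.
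\end{itemize}

\begin{lemma}\label{localization}
Let $A$ be an unmixed local ring with a dualizing complex, and let $\pp$ be a prime of height $h$. Then $A_\pp$ is unmixed and we have:
\begin{itemize}
\item[$(i)$] $K^{h-j}(A_\pp)\cong K^{d-j}(A)_\pp$ for all $j$. Thus $\cmd(A_\pp)$ is the largest $j$ such that $\pp\in\Supp(K^{d-j}(A))$.
\item[$(ii)$] $\rho_{h-j}(A_\pp)\leq\rho_{d-j}(A)$ for all $j$. In particular, $r(A_\pp)\leq r(A)$.
\end{itemize}
\end{lemma}
\begin{proof}
As $A$ is catenary and unmixed, $A_\pp$ is unmixed and $\dim(A/\pp)=d-h$. By $(D3)$, we have $F_\pp\cong F(A_\pp)[d-h]\oplus T$, where $T$ is a split exact free complex. This gives $(i)$. For any $m$, the sum $\sum_{i\leq m}(-1)^{m-i}\rk(T_i)$ is the rank of the kernel of $T_m\to T_{m-1}$, and so it is non-negative. Together with \eqref{type-sum}, this gives $(ii)$.
\end{proof}

\subsection{Intersection theorems}
Part $(i)$ below is the New Intersection Theorem, see \cite{rob87}. Part $(ii)$ is its improved version, which originates in \cite{eg81}. Hochster \cite{hoc83} deduced it from the direct summand conjecture, which is now a theorem of Andr\'e \cite{and18}.

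\begin{theorem}\label{intersection}
Let $G=(0\to G_c\to\cdots\to G_0\to 0)$ be a free complex over a local ring $A$ such that $H_i(G)$ has finite length for all $i>0$. Then $\dim(A)\leq c$ in each of the following cases:
\begin{itemize}
\item[$(i)$] $H_0(G)$ has finite length and $G$ is not exact;
\item[$(ii)$] some element of $H_0(G)\setminus\mm H_0(G)$ is annihilated by a power of $\mm$.
\end{itemize}
\end{theorem}

\subsection{Generalized Koszul complexes}\label{koszul}
Suppose that $d\geq 2$. Let $\varphi\colon A^n\to A^b$ be a map with entries in $\mm$ whose cokernel $K$ is non-zero and of finite length. Put $z=n-b$, and let $I$ be the ideal of $b\times b$ minors of $\varphi$. Then $I$ is $\mm$-primary and $IK=0$. The classical bound on the height of an ideal of maximal minors gives $z\geq d-1$.

For $0\leq i\leq z$, there is a free complex $\CC^i$ attached to $\varphi$, concentrated in degrees $0,\ldots,z+1$ and with homology of finite length, see \cite[\S A2.6]{eis95}. Here $\CC^0$ is the Eagon--Northcott complex and $\CC^1$ is the Buchsbaum--Rim complex. If $b=1$, all of them are the Koszul complex on the entries of $\varphi$. We need the following properties:
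\begin{itemize}
\item[$(K1)$] $H_0(\CC^0)\cong A/I$, and $H_0(\CC^i)\cong\Sym^i(K)$ for $i\geq 1$.
\item[$(K2)$] $(\CC^i)^*[z+1]\cong\CC^{z-i}$.
\item[$(K3)$] The differential $\CC^1_1\to\CC^1_0$ is $\varphi$, and the differential $\CC^1_2\to\CC^1_1$ has entries in $I$.
\item[$(K4)$] If $z=d-1$ then $\chi(\CC^i)>0$, and if $z\geq d$ then $\chi(\CC^i)=0$.
\end{itemize}
The first three can be read off from the construction. The last one is due to Buchsbaum and Rim \cite{br64} and, for all $i$, to Kirby \cite{kir85}. The positive value in the case $z=d-1$ is the Buchsbaum--Rim multiplicity of $\varphi$.

\section{Serre's conditions and the type}

We first consider the following condition on a free complex $G=(0\to G_c\to\cdots\to G_0\to 0)$:

\smallskip
$(\dag)$ The complex $G$ is minimal, $c\geq 1$ and $G_c\neq 0$. For every prime $\pp\neq\mm$, the module $H_0(G)_\pp$ is free and $H_i(G)_\pp=0$ for all $i>0$.
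\smallskip

We put $\rk(G)=\sum_i(-1)^i\rk(G_i)$, which is then the rank of $H_0(G)_\pp$. Under $(\dag)$, the complex $G_\pp$ is homotopy equivalent to a free module in degree zero. Hence $(\dag)$ is preserved by base change along any local homomorphism $A\to B$ such that $B/\mm B$ is artinian.

The next lemma is a case of the syzygy theorem of Evans and Griffith \cite{eg81} in the form given by Bruns \cite{bru92}. We recall the argument to make clear that it needs no coefficient field.

\begin{lemma}\label{syzygy}
If $d>0$ and $G$ satisfies $(\dag)$, then $\rk(G)\geq d-c$.
\end{lemma}
\begin{proof}
Passing to a quotient of the completion of $A$, we may assume that $A$ is a complete domain of dimension $d$. Put $M=H_0(G)$ and $\rho=\rk(G)\geq 0$. We proceed by induction on $\rho$. If $\rho=0$, then $M$ has finite length and Theorem~\ref{intersection}$(i)$ applies.

Let $\rho>0$. Choose a basis element of $G_0$ and let $e$ be its image in $M$. By minimality, $e\notin\mm M$. Let $V$ be the set of primes $\pp\neq\mm$ such that $e\in\pp M_\pp$.

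Suppose that $V$ is empty. Then $e$ generates a free summand of rank one of $M_\pp$ for each $\pp\neq\mm$. Dividing $G_0$ by the chosen basis element therefore gives a complex which satisfies $(\dag)$, with the same $c$ and with rank $\rho-1$. By induction, $\rho-1\geq d-c$.

Otherwise, let $\pp$ be minimal in $V$. Then $\pp A_\pp$ is minimal over the $\rho$ coordinates of $e$ in the free module $M_\pp$. Thus $\hgt(\pp)\leq\rho$ and $\dim(A/\pp)\geq d-\rho$. For any prime $\qq\neq\mm$ containing $\pp$, the coordinates of $e$ in $M_\qq$ lie in $\pp A_\qq$. It follows that the image of $e$ in $M/\pp M=H_0(G\otimes_AA/\pp)$ is annihilated by a power of $\mm$. Now Theorem~\ref{intersection}$(ii)$ over $A/\pp$ yields $c\geq d-\rho$.
\end{proof}

We also need an estimate of a different kind. The vector of Pl\"ucker coordinates in its proof is a form of the multiplier of Buchsbaum and Eisenbud \cite{be74}.

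\begin{lemma}\label{plucker}
Suppose that $G$ satisfies $(\dag)$ and that $c<d$. Put $n=\rk(G_0)$ and $\rho=\rk(G)$. Then $d\leq\rho(n-\rho)+1$.
\end{lemma}
\begin{proof}
Passing to a complete domain of dimension $d$ and then to its normalization, we may assume that $A$ is a normal local domain. Let $U$ be the punctured spectrum. Since $d\geq 2$, we have $\Gamma(U,\mathcal{O}_U)=A$.

On $U$, the image of $G_1\to G_0$ is a subbundle $\mathcal{N}\subseteq\mathcal{O}_U^n$ of rank $q=n-\rho$. It is resolved by $G_c,\ldots,G_1$, and so $\bigwedge^q\mathcal{N}\cong\mathcal{O}_U$. The inclusion $\bigwedge^q\mathcal{N}\to\bigwedge^q\mathcal{O}_U^n$ is thus given by elements $a_J\in A$, indexed by the $q$-element subsets $J$ of $\{1,\ldots,n\}$. They satisfy the Pl\"ucker relations and have no common zero on $U$.

Suppose that some $a_J$ is a unit. Then the projection $A^n\to A^q$ to the coordinates in $J$ induces an isomorphism $\mathcal{N}\cong\mathcal{O}_U^q$. Composing $G_1\to G_0$ with this projection, we get a non-zero minimal free complex
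$$0\to G_c\to\cdots\to G_1\to A^q\to 0$$
which is exact on $U$. As $c<d$, this contradicts Theorem~\ref{intersection}$(i)$.

Hence the ideal $\fa$ generated by the $a_J$ is $\mm$-primary, and the ring $\bigoplus_{j\geq 0}\fa^j/\mm\fa^j$ has dimension $d$. This ring is a quotient of the homogeneous coordinate ring of the Grassmannian of $q$-planes in $k^n$, which has dimension $q(n-q)+1$.
\end{proof}

Complexes satisfying $(\dag)$ arise from dualizing complexes as follows.

\begin{lemma}\label{truncation}
Let $A$ be a local ring with a dualizing complex, and let $m>t$ be such that $K^i(A)$ has finite length for all $i<m$. Then the complex
$$G=(0\to F_t^*\to F_{t+1}^*\to\cdots\to F_m^*\to 0),$$
with $G_0=F_m^*$, satisfies $(\dag)$ with $c=m-t$, and $\rk(G)=\rho_m(A)$.
\end{lemma}
\begin{proof}
For $\pp\neq\mm$, the sequence $(F_m)_\pp\to\cdots\to(F_t)_\pp\to 0$ is exact. Therefore it is the direct sum of a split exact complex and a free module in degree $m$. It remains to dualize and to use $(D1)$.
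\end{proof}

The length count in part $(ii)$ of the following lemma is in the spirit of \cite{fox77,mar91}.

\begin{lemma}\label{ranks}
Let $A$ be an unmixed local ring with a dualizing complex. Suppose that $A$ satisfies $(S_s)$ and is not Cohen--Macaulay. Then we have:
\begin{itemize}
\item[$(i)$] $\rho_{d-j}(A)\geq s+j$ for all $0\leq j<\cmd(A)$;
\item[$(ii)$] $\rho_d(A)\geq 2$.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ Let $\pp$ be minimal in the non-empty set $\bigcup_{i>j}\Supp(K^{d-i}(A))$. Put $h=\hgt(\pp)$ and $u=\depth(A_\pp)$. By Lemma~\ref{localization}$(i)$, we have $h-j>u$, and $K^i(A_\pp)$ has finite length for all $i<h-j$. In particular, $\pp\in\nCM(A)$ and so $u\geq s$. Apply Lemmas~\ref{truncation} and \ref{syzygy} to $A_\pp$ with $m=h-j$. Together with Lemma~\ref{localization}$(ii)$, they give
$$\rho_{d-j}(A)\geq\rho_{h-j}(A_\pp)\geq h-(h-j-u)\geq s+j.$$

$(ii)$ Let $W\subseteq Z\subseteq F_d$ be the modules of boundaries and of cycles, and let $\qq\in\Ass(A)$. The ring $A_\qq$ is artinian. By Lemma~\ref{localization}$(i)$ and $(D2)$, the only homology module of $F_\qq$ is $Z_\qq/W_\qq$, and it has length $\ell(A_\qq)$. Thus $Z_\qq$ is free of rank $\rho_d(A)$, and
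$$\ell(W_\qq)=(\rho_d(A)-1)\,\ell(A_\qq).$$
If $\rho_d(A)\leq 1$, then $W_\qq=0$ for all $\qq\in\Ass(A)$. As $W$ is a submodule of a free module, this means that $W=0$. The part of $F$ in degrees above $d$ is then exact and minimal, hence zero. By $(D1)$, the ring $A$ has finite injective dimension over itself. So it is Cohen--Macaulay by \cite{bas63}, a contradiction.
\end{proof}

If $\cmd(A)=1$, Lemma~\ref{ranks} only yields $r(A)\geq\max\{s,2\}+1$. To improve on this, we use that the first differential of $F$ presents the very module which controls the top homology of finite free complexes over $A$.

\begin{lemma}\label{duality}
Let $A$ be a local ring with a dualizing complex and put $K=K^t(A)$. Let $C$ be a free complex concentrated in degrees $0,\ldots,l$ with homology of finite length, and put $C'=C^*[l]$. Then we have:
\begin{itemize}
\item[$(i)$] $H_j(C')=0$ for all $j>l-t$;
\item[$(ii)$] $\ell(H_{l-t}(C'))=\ell(H_0(C)\otimes_AK)$;
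\item[$(iii)$] $\ell(H_{l-t-1}(C'))\geq\ell(H_1(C\otimes_AK))$.
\end{itemize}
\end{lemma}
\begin{proof}
The complex $C_\pp$ is split exact for $\pp\neq\mm$, so $C^*$ has homology of finite length. Since $\mathbf{R}\Hom_A(C^*,D)\cong C\otimes_AF$, we get from $(D4)$ that
$$H_j(C')^\vee\cong H_{l-j}(C\otimes_AF).$$
The complex $C\otimes_AF$ vanishes in degrees below $t$, and its homology in degree $t$ is $H_0(C)\otimes_AK$. This proves $(i)$ and $(ii)$.

The kernel $N$ of the natural surjection $F\to K[t]$ has no homology in degrees $\leq t$, and the same then holds for $C\otimes_AN$. Hence the map $H_{t+1}(C\otimes_AF)\to H_1(C\otimes_AK)$ is surjective, which proves $(iii)$.
\end{proof}

\begin{theorem}\label{defect-one}
Let $A$ be a local ring of dimension $d\geq 2$ and depth $d-1$ with a dualizing complex. Suppose that $H^{d-1}_\mm(A)$ has finite length. Then
$$\mu^d(A)-\mu^{d-1}(A)\geq d,$$
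and the inequality is strict if $\mu^{d-1}(A)\leq 2$ or $d=2$. Consequently, $r(A)\geq d+2$, and $r(A)=d+2$ implies $\mu^{d-1}(A)=1$.
\end{theorem}
\begin{proof}
Put $n=\mu^d(A)$, $b=\mu^{d-1}(A)$ and $z=n-b$. The cokernel of the differential $\varphi\colon F_d\to F_{d-1}$ is $K=K^{d-1}(A)$, a non-zero module of finite length. So we are in the situation of \S\ref{koszul}, and $z\geq d-1\geq 1$.

Suppose that $z=d-1$. For $0\leq i\leq z$, apply Lemma~\ref{duality} to $C=\CC^{z-i}$ with $l=d$. By $(K2)$ we have $C'\cong\CC^i$, and so $\CC^i$ has homology only in degrees $0$ and $1$. Using Lemma~\ref{duality}$(ii)$ and $(K4)$, we obtain
$$0<\chi(\CC^i)=\ell(H_0(\CC^i))-\ell(H_0(\CC^{z-i})\otimes_AK).$$
For $i=z$, in view of $(K1)$ and $IK=0$, this reads
$$\ell(\Sym^z(K))>\ell(K).$$
On the other hand, $H_0(\CC^{z-1})\otimes_AK$ surjects onto $\Sym^z(K)$. Indeed, it is $\Sym^{z-1}(K)\otimes_AK$ if $z>1$, and it is $K$ if $z=1$. Thus the choice $i=1$ gives
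$$\ell(K)>\ell(\Sym^z(K)).$$
This contradiction shows that $z\geq d$.

Suppose next that $z=d$. We apply Lemma~\ref{duality} to $C=\CC^1$ with $l=d+1$, so that $C'\cong\CC^{d-1}$. This complex has homology only in degrees $0$, $1$ and $2$, and
$$H_0(C')\cong\Sym^{d-1}(K),\qquad\ell(H_2(C'))=\ell(K\otimes_AK).$$
By $(K3)$, the second differential of $\CC^1\otimes_AK$ is zero. Therefore there is an exact sequence
$$0\to H_1(\CC^1\otimes_AK)\to K^{\oplus n}\to K^{\oplus b}\to K\otimes_AK\to 0,$$
and Lemma~\ref{duality}$(iii)$ yields $\ell(H_1(C'))\geq d\,\ell(K)+\ell(K\otimes_AK)$. As $\chi(C')=0$ by $(K4)$, we conclude that
$$\ell(\Sym^{d-1}(K))\geq d\,\ell(K).$$
But $\Sym^{d-1}(K)$ is a quotient of $\Sym^{d-2}(A^b)\otimes_AK$. If $b\leq 2$ or $d=2$, the free module $\Sym^{d-2}(A^b)$ has rank at most $d-1$, and we get a contradiction. So $z\geq d+1$ in these cases.

Finally, $n=b+z$ is at least $d+2$ if $b=1$, and at least $d+3$ both if $b=2$ and if $b\geq 3$.
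\end{proof}

The main result now follows by localization.

\begin{theorem}\label{main}
Let $A$ be an unmixed local ring with a dualizing complex which satisfies $(S_s)$ for some $s\geq 1$. If $A$ is not Cohen--Macaulay, then
$$r(A)\geq s+3.$$
More precisely:
\begin{itemize}
\item[$(i)$] If $\cmd(A)=1$ and $h$ is the height of a minimal element of $\nCM(A)$, then $h\geq s+1$ and $r(A)\geq h+\max\{2,\mu^{d-1}(A)\}$.
\item[$(ii)$] If $\cmd(A)\geq 2$, then $r(A)\geq s+1+\max\{2,s\}$.
\end{itemize}
\end{theorem}
\begin{proof}
$(i)$ Let $\pp$ be a minimal element of $\nCM(A)$ of height $h$. By Lemma~\ref{localization}$(i)$, we have $\nCM(A)=\Supp(K^{d-1}(A))$, the ring $A_\pp$ has depth $h-1$, and $K^{h-1}(A_\pp)$ has finite length. The condition $(S_s)$ gives $h\geq s+1\geq 2$. Thus Theorem~\ref{defect-one} applies to $A_\pp$, and shows that $r(A_\pp)\geq h+2$ and $\rho_h(A_\pp)\geq h$. By Lemma~\ref{localization}$(ii)$, we get $r(A)\geq h+2$ and
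\begin{equation}\label{global}
r(A)=\rho_d(A)+\mu^{d-1}(A)\geq\rho_h(A_\pp)+\mu^{d-1}(A)\geq h+\mu^{d-1}(A).
\end{equation}

$(ii)$ Lemma~\ref{ranks} gives $\rho_{d-1}(A)\geq s+1$ and $\rho_d(A)\geq\max\{2,s\}$. Now use \eqref{type-sum}.
\end{proof}

\begin{corollary}[Kawasaki's conjecture]\label{kawasaki}
Let $A$ be a local ring of type $n$ whose completion is unmixed and satisfies $(S_{n-2})$. Then $A$ is Cohen--Macaulay. In particular, $A$ is Cohen--Macaulay in each of the following cases:
\begin{itemize}
\item[$(i)$] the completion of $A$ is unmixed and $r(A)\leq 3$;
\item[$(ii)$] the completion of $A$ is normal and $r(A)\leq 4$.
\end{itemize}
\end{corollary}
\begin{proof}
Completion changes neither the dimension nor the Bass numbers, so we may assume that $A$ is complete. Then $A$ satisfies $(S_s)$ for $s=\max\{1,n-2\}$, and $n<s+3$. So Theorem~\ref{main} shows that $A$ is Cohen--Macaulay.
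\end{proof}

\begin{corollary}\label{borderline}
Let $A$ be a non-Cohen--Macaulay ring as in Theorem~\ref{main} with $r(A)=s+3$. If $s\geq 3$, then $\cmd(A)=1$. Whenever $\cmd(A)=1$, the module $K^{d-1}(A)$ is cyclic and all minimal elements of $\nCM(A)$ have height $s+1$.
\end{corollary}
\begin{proof}
The first claim follows from Theorem~\ref{main}$(ii)$, as $2s+1>s+3$ for $s\geq 3$. Suppose that $\cmd(A)=1$, and let $\pp$ be a minimal element of $\nCM(A)$ of height $h$. Then $s+3=r(A)\geq r(A_\pp)\geq h+2\geq s+3$. So $h=s+1$, and Theorem~\ref{defect-one} gives $\mu^{h-1}(A_\pp)=1$. Therefore $\rho_h(A_\pp)=s+2$, and \eqref{global} forces $\mu^{d-1}(A)=1$.
\end{proof}

For unmixed rings with a dualizing complex, we can also relax the inequality in the criterion of Lee \cite{lee07} by one.

\begin{corollary}
Let $A$ be an unmixed local ring with a dualizing complex. If $r(A_\pp)\leq\depth(A_\pp)+2$ for all primes $\pp$, then $A$ is Cohen--Macaulay.
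\end{corollary}
\begin{proof}
If $\pp$ is minimal in $\nCM(A)$, then $A_\pp$ is unmixed and satisfies $(S_u)$ for $u=\depth(A_\pp)\geq 1$. Theorem~\ref{main} then gives $r(A_\pp)\geq u+3$.
\end{proof}

Our last result of this section assumes no Serre condition beyond unmixedness. It is reminiscent of the criterion of Faltings \cite{fal81} for complete intersections.

\begin{theorem}\label{codimension}
Let $A$ be an unmixed local ring of type $n$ with a dualizing complex. Then every minimal element of $\nCM(A)$ has height at most $\lfloor n^2/4\rfloor+1$. If $\cmd(A)=1$, then this height is at most $n-2$.
\end{theorem}
\begin{proof}
Let $\pp$ be a minimal element of $\nCM(A)$ of height $h$. Then $K^i(A_\pp)$ has finite length for $i<h$, and $1\leq\depth(A_\pp)<h$. Lemma~\ref{truncation} with $m=h$ provides a complex $G$ over $A_\pp$ which satisfies $(\dag)$, with $c<h$ and $\rk(G_0)=r(A_\pp)\leq n$. Put $\rho=\rk(G)\geq 0$. By Lemma~\ref{plucker},
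$$h\leq\rho(n-\rho)+1\leq\lfloor n^2/4\rfloor+1.$$
The second claim is contained in Theorem~\ref{main}$(i)$.
\end{proof}

\section{The case of embedding codimension two}\label{examples}

\subsection{Setup}
In this section $Q$ denotes a regular local ring of dimension $n$ with a regular system of parameters $x_1,\ldots,x_n$, and $A=Q/\fa$ for a non-zero proper ideal $\fa$. The rings which we construct are of a kind familiar from the theory of arithmetically Buchsbaum schemes of codimension two, see \cite{cha90}. What we need is to compute their type.

\begin{lemma}\label{upper}
Let $p=\pd_Q(A)$. Then $\mu^{t+1}(A)$ is at most the Betti number $\beta^Q_{p-1}(A)$.
\end{lemma}
\begin{proof}
We have $t=n-p$ and $D=\mathbf{R}\Hom_Q(A,Q)[n]$. Thus $H_{t+1}(k\Lotimes_QD)$ has dimension $\beta^Q_{p-1}(A)$. The natural map $\alpha\colon A\Lotimes_QD\to D$ of complexes over $A$ has a section in the derived category of $Q$, so it is surjective on homology. It is bijective on the lowest homology module, which lies in degree $t$. Hence the cone of $\alpha$ has no homology in degrees $\leq t+1$. Applying $k\Lotimes_A-$, we see that $H_{t+1}(k\Lotimes_QD)$ surjects onto $H_{t+1}(k\Lotimes_AD)$, and the latter has dimension $\mu^{t+1}(A)$.
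\end{proof}

\begin{lemma}\label{format}
Suppose that $n\geq 4$, that $\hgt(\fa)\geq 2$, and that $A$ has a minimal free resolution of the form
$$0\to Q\xrightarrow{(x_1,\ldots,x_n)^{\mathsf T}}Q^n\to Q^n\to Q\to A\to 0.$$
Then $A$ is unmixed of dimension $n-2$ and depth $n-3$, it satisfies $(S_{n-3})$, and $r(A)=n$.
\end{lemma}
\begin{proof}
The Auslander--Buchsbaum formula gives $\depth(A)=n-3>0$. At a non-maximal prime $\pp\supseteq\fa$ of $Q$, the leftmost map splits and so $\pd_{Q_\pp}(A_\pp)\leq 2$. Hence $\fa Q_\pp$ is a perfect ideal of height two. It follows that $A$ is Cohen--Macaulay on the punctured spectrum and that all associated primes of $\fa$ have height two. This proves all the claims but the last one. We have $r(A)\leq n$ by Lemma~\ref{upper} and $r(A)\geq n$ by Theorem~\ref{main}.
\end{proof}

\subsection{Examples over an arbitrary field}

\begin{example}\label{cycle}
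Let $k$ be any field and $n\geq 4$. Take indices modulo $n$, and let $\fa$ be the ideal of $Q=k[[x_1,\ldots,x_n]]$ generated by the monomials
$$m_i=\frac{x_1x_2\cdots x_n}{x_ix_{i+1}},\qquad i=1,\ldots,n.$$
They have no common factor, so $\hgt(\fa)\geq 2$. Consider the complex $0\to Q\to Q^n\to Q^n\to\fa\to 0$ with bases $\{g\}$, $\{f_i\}$, $\{e_i\}$ and with differential
$$g\mapsto\sum_ix_if_i,\qquad f_i\mapsto x_{i+1}e_i-x_{i-1}e_{i-1},\qquad e_i\mapsto m_i.$$
We claim that it is exact. It suffices to check this over the polynomial ring, in each multidegree $\alpha\in\mathbb{N}^n$. Put $T=\{j\mid\alpha_j=0\}$. The element $e_i$ contributes to this multidegree if and only if $T\subseteq\{i,i+1\}$. The element $f_i$ contributes if and only if $T\subseteq\{i\}$, and $g$ does if and only if $T=\emptyset$. So the strand of degree $\alpha$ is either zero, or the augmented cellular chain complex of a point, a segment, or a solid $n$-gon. This proves the claim.

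By Lemma~\ref{format}, the ring $Q/\fa$ is complete, unmixed, of type $n$, and it satisfies $(S_{n-3})$ without being Cohen--Macaulay. For $n=4$, it is the union of two planes meeting in a point.
\end{example}

\begin{corollary}
Let $s,n\geq 1$. There is a complete unmixed local ring of type $n$ which satisfies $(S_s)$ and is not Cohen--Macaulay if and only if $n\geq s+3$.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{main} with Example~\ref{cycle}.
\end{proof}

\subsection{Normal examples}
The following construction embeds a module into a free module by a general map, as in the work of Bruns \cite{bru76}.

\begin{construction}
Let $n\geq 5$ and $Q=\mathbb{C}[[x_1,\ldots,x_n]]$. Write $x$ for the column vector of the variables, and put $M=Q^n/Qx$. Given skew-symmetric complex $n\times n$ matrices $B_1,\ldots,B_n$, the rule $v\mapsto(x^{\mathsf T}B_jv)_j$ defines a map $\psi\colon M\to Q^n$.

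At each point $a\in\mathbb{C}^n\setminus\{0\}$, every linear map $\mathbb{C}^n/\mathbb{C}a\to\mathbb{C}^n$ occurs as the value of $\psi$ for some choice of the $B_j$. Among such linear maps, those with a $j$-dimensional kernel form a smooth subvariety of codimension $j(j+1)$. By generic smoothness, for a general choice of the $B_j$, the subscheme $Y\subseteq\mathbb{C}^n\setminus\{0\}$ defined by the maximal minors of $\psi$ has codimension at least two. Moreover, $Y$ is smooth outside a subset of codimension at least six in $\mathbb{C}^n$. We fix such a choice.

The module $M$ is torsion-free of rank $n-1$, so $\psi$ is injective. Its cokernel $N$ has rank one and has a minimal free resolution $0\to Q\to Q^n\to Q^n\to N\to 0$. The module $N$ is free in codimension one, it has projective dimension at most one at the other non-maximal primes, and it has depth $n-2$. Thus $N$ is torsion-free. As $Q$ is factorial and $N$ is not cyclic, $N$ is isomorphic to a proper ideal $\fa$ of height at least two. Lemma~\ref{format} now applies to $A=Q/\fa$.

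By the Hilbert--Burch theorem, $\fa$ agrees with the ideal of maximal minors of $\psi$ on the punctured spectrum. Since the completion map of $\mathbb{C}[x_1,\ldots,x_n]$ at the origin is regular, the singular locus of $A$ has codimension at least $\min\{4,n-2\}\geq 3$. Also, $A$ satisfies $(S_2)$ because $n\geq 5$. By Serre's criterion, $A$ is a complete normal domain. It has type $n$, it satisfies $(S_{n-3})$, and it is not Cohen--Macaulay.
\end{construction}

\begin{remark}
These examples show that both numerical bounds in Corollary~\ref{kawasaki} are optimal, as is the bound $n-2$ in Theorem~\ref{codimension}. We do not claim that the quadratic bound in Theorem~\ref{codimension} or the bound in Theorem~\ref{main}$(ii)$ is optimal. As is well known, unmixedness cannot be replaced by $(S_1)$. The reduced ring $k[[x,y,z]]/(xy,xz)$ has dimension two and depth one, and its type is at most two by Lemma~\ref{upper}.
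\end{remark}

\end{document}
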